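# A short proof of the secrecy capacity of the fast Rayleigh fading MIMO wiretap channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Lin showed that a white Gaussian input at full power achieves the secrecy capacity of the fast Rayleigh fading multi-antenna wiretap channel, provided the legitimate receiver has at least as many antennas as the eavesdropper and at least as large a fading variance. Their proof shows that Gaussian inputs are optimal, and then optimizes the covariance using concavity, majorization and matrix monotonicity. We replace all of these steps by one observation: a certain difference of relative entropies has the form $a+b|x|^2$ and is nonnegative, so $b\ge0$. The same argument gives uniqueness of the optimal input and the capacity under per-antenna power constraints.

## 1. The theorem

Logarithms are natural, $|x|$ is the Euclidean norm, and $D$ is relative entropy. On input $x\in\mathbb C^{n_t}$, the legitimate receiver (Bob) and the eavesdropper (Eve) observe

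$$Y=(H,\;Hx+N),\qquad Z=(G,\;Gx+N').$$

The matrices $H\in\mathbb C^{n_r\times n_t}$ and $G\in\mathbb C^{n_e\times n_t}$ have $\mathcal{CN}(0,\sigma_h^2)$ and $\mathcal{CN}(0,\sigma_g^2)$ entries, respectively. The noises have $\mathcal{CN}(0,1)$ entries. All entries are independent, are drawn afresh at each channel use, and are unknown to the transmitter.

A code of length $n$ and rate $R$ maps a uniform message $W\in\{1,\dots,\lceil e^{nR}\rceil\}$, possibly at random, to an input $X^n$ satisfying

$$\sum_{i=1}^n \mathbb E|X_i|^2\le nP. \tag{1}$$

The rate $R$ is *achievable* if, for every $\varepsilon>0$ and all large $n$, some code lets Bob decode $W$ with error probability at most $\varepsilon$ and has leakage $I(W;Z^n)\le n\varepsilon$. The *secrecy capacity* $C_s$ is the supremum of the achievable rates.

This is the model of [1], with two immaterial differences. There Eve also knows $H^n$, which does not change the leakage because $H^n$ is independent of $(W,Z^n)$. Also, power is measured there by the trace of the covariance. This is equivalent, since subtracting the mean of the input shifts each received vector by an amount its receiver knows.

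For $\Sigma\succeq0$ put

$$F(\Sigma)=\mathbb E\log\det(I+H\Sigma H^\dagger)-\mathbb E\log\det(I+G\Sigma G^\dagger).$$

By the formula for Gaussian entropy, $F(\Sigma)=I(X;Y)-I(X;Z)$ when $X\sim\mathcal{CN}(0,\Sigma)$. Throughout, write

$$\rho=P/n_t,\qquad C=F(\rho I).$$

**Theorem 1** (Lin and Lin [1, Theorem 1]). *If $n_r\ge n_e$ and $\sigma_h\ge\sigma_g\geq 0$, then for every $n_t$ and every $P\ge 0$,*

$$C_s=\max_{\Sigma\succeq0,\ \operatorname{tr}\Sigma\le P}F(\Sigma)=C.$$

## 2. Previous proofs and what is new

S.-C. Lin and P.-H. Lin [2] proved the case $n_r=n_e=1$ using complete monotonicity and stochastic orders. The general proof in [1] couples the two channels so that Eve's is degraded, and invokes the single-letter capacity formula of Csiszár and Körner [3]. It then establishes four facts in turn.

1. Gaussian inputs are optimal. This is quoted from Khisti and Wornell [4].
2. $F$ is concave. This also rests on [4].
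3. At fixed trace, a scalar covariance is optimal. This uses diagonalization, Schur concavity and majorization.
4. Full power is optimal. This uses a separate lemma that $F$ is increasing in the semidefinite order, proved by matrix identities and a limiting argument for singular covariances.

The coupling method was extended to other fading laws in [5]. Recently Leroy, Arbi, Geller and Rioul [6, Theorem 5] gave another argument for fact 1, under a more general "less noisy" hypothesis. They compare an input with the Gaussian input *of the same covariance*, using a relative entropy decomposition, concavity in the input law, and stationarity. That theorem is for a fixed covariance, so deducing Theorem 1 from it still requires the covariance optimization.

**What is new** is a proof of Theorem 1 that uses none of facts 1–4 and no single-letter converse. We compare every input, of any block length, directly with the *white Gaussian input at full power*. By symmetry, the resulting upper bound depends only on the energy of the input, and it is affine in the energy. Its slope is nonnegative because the bound is never negative. No optimization problem remains. The only inequality needed for this is data processing: applying the same random map to two laws cannot increase their relative entropy.

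The individual tools are known.

- The degrading map is that of [1]; we verify it below.
- The use of unitary invariance goes back to Telatar [7].
- Identity (4) below is usually credited to Topsøe [8]. Versions of its wiretap form (5) appear in [6] and, for finite alphabets, in [9, Proposition 2.1].
- The function $d$ below is the one in the Karush–Kuhn–Tucker conditions for degraded wiretap channels; see [10] and [11, Lemma 2]. We do not use those conditions.

The passage between mutual information and codes in Section 4 is Wyner's standard argument [12]. It is quoted in [1]. We write it out so that no wiretap theorem is assumed.

## 3. The key inequality

**Proposition 2.** *Under the hypotheses of Theorem 1, every random input $X^n$ satisfying (1) has*

$$I(X^n;Y^n)-I(X^n;Z^n)\le nC.$$

**Proof.** *Step 1: Bob can simulate Eve.* Let $t=\sigma_g/\sigma_h\le 1$, with $t=0$ if $\sigma_h=0$. Given $Y=(H,y)$, keep the first $n_e$ rows $(\bar H,\bar y)$ and output

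$$(t\bar H,\ t\bar y+\tilde N),\qquad \tilde N\sim\mathcal{CN}(0,(1-t^2)I)\ \text{independent}. \tag{2}$$

The entries of $t\bar H$ have variance $\sigma_g^2$, and the total noise has variance $t^2+(1-t^2)=1$. So for every input $x$, the output (2) has the law of $Z$.

*Step 2: a nonnegative quadratic.* Let $Q_Y,Q_Z$ be the laws of $Y,Z$ under the input $X^*\sim\mathcal{CN}(0,\rho I)$. Define

$$d(x)=D(P_{Y|X=x}\|Q_Y)-D(P_{Z|X=x}\|Q_Z).$$

Given $H$, Bob's vector has law $\mathcal{CN}(Hx,I)$ under the input $x$. Under the input $X^*$ it has law $\mathcal{CN}(0,S)$, where $S=I+\rho HH^\dagger$. The log-ratio of these densities at $y=Hx+N$ is $\log\det S+y^\dagger S^{-1}y-|N|^2$. Taking expectations gives

$$D(P_{Y|X=x}\|Q_Y)=\mathbb E\big[\log\det S+\operatorname{tr}S^{-1}-n_r\big]+x^\dagger\,\mathbb E[H^\dagger S^{-1}H]\,x .$$

These expectations are finite, since $S\succeq I$ and $H$ has finite second moments.

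For unitary $U$, replacing $H$ by $HU$ changes neither $S$ nor the law of $H$. So the quadratic form above is unitarily invariant, and is therefore a multiple of $|x|^2$. The same holds for Eve. Hence, for some real constants $a,b$,

$$d(x)=a+b|x|^2. \tag{3}$$

By Step 1 and data processing, $d(x)\ge0$ for every $x$. **Therefore $b\ge0$.**

*Step 3: averaging.* The channel is memoryless, so, with $q$ the density of $Q_Y$,

$$\log\frac{p(Y^n|X^n)}{p(Y^n)}+\log\frac{p(Y^n)}{\prod_i q(Y_i)}=\sum_i\log\frac{p(Y_i|X_i)}{q(Y_i)}.$$

Taking expectations gives

$$I(X^n;Y^n)+D(P_{Y^n}\|Q_Y^{\otimes n})=\sum_i\mathbb E\,D(P_{Y|X=X_i}\|Q_Y). \tag{4}$$

The right side is finite by Step 2 and (1), so both nonnegative terms on the left are finite. Subtract the same identity for Eve:

$$I(X^n;Y^n)-I(X^n;Z^n)=\sum_i\big(a+b\,\mathbb E|X_i|^2\big)-\Big[D(P_{Y^n}\|Q_Y^{\otimes n})-D(P_{Z^n}\|Q_Z^{\otimes n})\Big]. \tag{5}$$

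The bracket is nonnegative by data processing, applying (2) to each letter. Since $b\ge0$, the right side is at most $n(a+bP)$.

Finally, take $n=1$ and $X=X^*$ in (5). Both divergences vanish, so $C=a+bP$. ∎

## 4. Proof of Theorem 1

**The optimal covariance.** Apply Proposition 2 with $n=1$ and $X\sim\mathcal{CN}(0,\Sigma)$. It gives $F(\Sigma)\le C=F(\rho I)$ whenever $\operatorname{tr}\Sigma\le P$.

**Converse.** Consider a code with error probability at most $\varepsilon<1$ and leakage at most $n\varepsilon$. Generating $Z^n$ from $Y^n$ by (2) changes neither quantity, and makes $W\to X^n\to Y^n\to Z^n$ a Markov chain. Fano's inequality, the chain rule and Proposition 2 give

$$\begin{aligned}(1-\varepsilon)nR-\log2-n\varepsilon&\le I(W;Y^n)-I(W;Z^n)=I(W;Y^n|Z^n)\\&\le I(X^n;Y^n|Z^n)=I(X^n;Y^n)-I(X^n;Z^n)\le nC.\end{aligned}$$

Divide by $n$, and let $n\to\infty$ and then $\varepsilon\to0$. This proves $C_s\le C$.

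**Achievability.** We use Shannon's random coding theorem for an ordinary memoryless channel [13]:

> If the letters of $M_n$ codewords of length $n$ are drawn independently from the law of $X$, and $\limsup_n \frac1n\log M_n<I(X;Y)<\infty$, then the error probability of optimal decoding, averaged over messages and codebooks, tends to zero.

Rate zero is trivially achievable, so let $0<R<C$ and $\varepsilon>0$. By monotone convergence in each term of $F$, there is $\theta\in(0,1)$ with $R<F(\theta\rho I)$. Take $X\sim\mathcal{CN}(0,\theta\rho I)$ and put $B=I(X;Z)$. Then $R+B<I(X;Y)$.

Let $L$ be independent of $W$ and uniform on $\lceil e^{n(B-\varepsilon/2)}\rceil$ values. Draw a codebook $\mathcal C=\{x^n(w,l)\}$ whose letters are independent copies of $X$, and send $X^n=x^n(W,L)$.

By Shannon's theorem, Bob can decode $(W,L)$ with vanishing average error. Likewise Eve, if given $W$, can decode $L$; this is trivial if $L$ takes only one value. Averaged over $\mathcal C$, the input $X^n$ is i.i.d., so $I(W,L;Z^n|\mathcal C)\le I(X^n;Z^n)=nB$. Fano's inequality for Eve's decoder now gives

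$$\begin{aligned}I(W;Z^n|\mathcal C)&=I(W,L;Z^n|\mathcal C)-I(L;Z^n|W,\mathcal C)\\&\le nB-n(B-\varepsilon/2)+o(n)=n\varepsilon/2+o(n).\end{aligned}$$

The random codebook can fail in three ways.

- Its leakage exceeds $n\varepsilon$ with probability at most $1/2+o(1)$, by Markov's inequality.
- Its error probability exceeds $\varepsilon$ with probability $o(1)$, again by Markov's inequality.
- Its mean power exceeds $P$ at some position with probability $O(ne^{-nR})$, by Chebyshev's inequality. Indeed, the mean power at each position is an average of at least $e^{nR}$ independent copies of $|X|^2$, whose mean is $\theta P<P$.

So for all large $n$ some codebook meets all three requirements. Hence $C_s\ge C$. ∎

The codes just constructed satisfy $\mathbb E|X_i|^2\le P$ for each $i$. The theorem therefore also holds if the constraint is imposed at each channel use.

## 5. Two by-products

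Neither result in this section is needed for Theorem 1. Both assume $n_r\ge n_e$ and $\sigma_h\ge\sigma_g$.

### Per-antenna constraints

Replace (1) by the constraints $\sum_i\mathbb E|X_{i,j}|^2\le nP_j$, one for each transmit antenna $j$. In [1, Theorem 2] this problem is solved analytically for $n_r=n_e=1$, and the general case is treated there by a numerical algorithm.

**Corollary 3.** *Under per-antenna constraints the secrecy capacity is $F(K)$, where $K=\operatorname{diag}(P_1,\dots,P_{n_t})$.*

**Proof.** Repeat the proof with $K$ in place of $\rho I$. Now $S=I+HKH^\dagger$. Changing the sign of one column of $H$ preserves both $S$ and the law of $H$, so $\mathbb E[H^\dagger S^{-1}H]$ is diagonal. The same holds for Eve. Thus (3) becomes

$$d(x)=a+\sum_jb_j|x_j|^2,$$

and $d\ge0$ forces every $b_j\ge0$. Step 3 gives the bound $n(a+\sum_jb_jP_j)=nF(K)$. Section 4 then applies with $X\sim\mathcal{CN}(0,\theta K)$, checking the power of each antenna separately. ∎

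### Uniqueness

If $\sigma_h=0$ or $(n_r,\sigma_h)=(n_e,\sigma_g)$, then $I(X;Y)-I(X;Z)=0$ for every admissible input, so every such input is optimal. In all other cases the optimal input law, and hence the optimal covariance, is unique.

**Corollary 4.** *Suppose $\sigma_h>0$ and $(n_r,\sigma_h)\ne(n_e,\sigma_g)$. If $\mathbb E|X|^2\le P$ and $I(X;Y)-I(X;Z)=C$, then $X\sim\mathcal{CN}(0,\rho I)$.*

**Proof.** Generate $Z$ from $Y$ by (2). The likelihood ratio

$$f(H,y)=\frac{dP_Y}{dQ_Y}(H,y)=\frac{\mathbb E_X\,e^{-|y-HX|^2}}{\mathbb E_{X^*}\,e^{-|y-HX^*|^2}}$$

is positive and continuous, as is the analogous ratio $g=dP_Z/dQ_Z$.

The bracket in (5) must vanish, which says that $\mathbb E\log\big(g(Z)/f(Y)\big)=0$. Also $\mathbb E[g(Z)/f(Y)]=\int g\,dQ_Z=1$. By strict concavity of the logarithm, $f(Y)=g(Z)$ almost surely. By continuity, this holds throughout the support of $(Y,Z)$.

Now $Y$ has full support, and either $t<1$ or $n_r>n_e$. In either case, the last coordinate of $y$ can be varied freely within the support of $(Y,Z)$ while everything else is held fixed. So $f$ does not depend on that coordinate. Since $f$ is invariant under permuting the rows of $(H,y)$, it does not depend on $y$ at all. Being a ratio of two probability densities in $y$, it equals $1$.

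Thus $HX+N$ and $HX^*+N$ have the same law for every fixed matrix $H$. The characteristic function of $N$ never vanishes, so $HX$ and $HX^*$ have the same law for every $H$. By the Cramér–Wold theorem, $X$ and $X^*$ have the same law. ∎
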